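\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks,bookmarksnumbered]{hyperref}

\title[Hermitian Ikeda lifts of half-integral weight]{Hermitian Ikeda lifts of half-integral weight\\ and a Serre--Stark theorem for $\mathrm{SU}(n,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfh}{\mathbf h}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfw}{\mathbf w}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
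\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sU}{\mathsf U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Mp}{\widetilde{\mathrm{SL}}{}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Fix a CM extension $E/F$ and a degree $n\geq2$.
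We lift every unary theta series to a holomorphic modular form on the metaplectic double cover of $\SU_{n,n}$, of weight $n-\frac12$ or $n+\frac12$ at each real place.
We compute the Fourier--Jacobi coefficients and the unramified Fourier coefficients of these lifts, and decide which lifts are cuspidal.
We prove that $n-\frac12$ is the smallest half-integral weight of a Hermitian modular form of degree $n$, and that the lifts span all forms of this weight, with multiplicity one.
This extends the theorem of Serre and Stark to every degree.
Conversely, every cusp form of half-integral weight with genus-invariant Fourier coefficients is a sum of these lifts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ikeda \cite{Ikeda2001,Ikeda2008} lifted elliptic cusp forms to Siegel and Hermitian cusp forms of higher degree by prescribing their Fourier coefficients.
Ikeda and Yamana \cite{IY} carried the symplectic construction over to totally real fields.
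For a CM extension $E/F$, Yamana \cite{Yamana} constructed the Hermitian lift in odd degree, and Takeda \cite{Takeda} obtained the even degrees by Fourier--Jacobi descent.
In degree $n$, these Hermitian lifts take a Hilbert cusp form of integral weight $\kappa$ to a form of weight $\kappa+n-1$.

Hermitian modular forms also exist in half-integral weight, because $\SU_{n,n}(\A)$ has a metaplectic double cover \cite{Deligne,PR}.
For $F=\Q$ and $n\geq2$, no other fractional weights occur; see Freitag \cite{Freitag}.
In degree one, the basic examples are the unary theta series of weights $\frac12$ and $\frac32$, and the theorem of Serre and Stark \cite{SS} says that they span all forms of weight $\frac12$.
In higher degree, Hermitian theta series always have integral weight, and the endoscopic classification does not apply to the cover.
Apart from Eisenstein and Poincar\'e series of large weight, the explicit examples known to us are Borcherds products of degree two \cite{Freitag,WW}.

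In this paper we construct the Hermitian Ikeda lift in half-integral weight.
It turns out to exist precisely for unary theta series.
The lifts play the roles of the classical functions $\vartheta$, $\eta$ and $\eta^3$ in every degree, and they account for all forms of the lowest half-integral weight.

To formulate the results, let $G_n=\SU_{n,n}$, and let $\bfa$ and $\bfh$ be the sets of real and finite places of $F$.
For $\ell\in(\frac12+\Z)^{\bfa}$, let $\cM_n^\ell$ be the space of holomorphic Hermitian modular forms of degree $n$, weight $\ell$ and arbitrary level.
It is a representation of the double cover $\wt G_n(\A_\bfh)$.
Write $a_T(f)$ for the Fourier coefficients of $f\in\cM_n^\ell$.
We call $f$ \emph{genus invariant} if
\[
a_T(hgf)=a_T(gf)\qquad\bigl(T>0,\ g\in\wt G_n(\A_\bfh),\ h\in\SU(T)(\A_\bfh)\bigr),
\]
where the cover is split canonically over $\SU(T)$.
In integral weight, this invariance is built into the Shalika functionals that define the Ikeda lift in \cite{Yamana}.

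A \emph{theta datum} $(d,\epsilon)$ consists of a class $d\in F_{>0}/F^{\times2}$ and signs $\epsilon_v$, one for each place, such that $\epsilon_v=1$ for almost all $v$ and $\prod_v\epsilon_v=1$.
Let $\cL_1(d,\epsilon)$ be the space of holomorphic theta series of the form $dx^2$ whose test function has parity $\epsilon_v$ at each $v$.
They have weight $1-\epsilon_v/2$ at $v\in\bfa$.

\begin{thm}\label{thm:A}
Let $n\geq2$, let $(d,\epsilon)$ be a theta datum, and put $\ell_v=n-\epsilon_v/2$ for $v\in\bfa$.
There is an irreducible genuine representation $\Theta_n(d,\epsilon)$ of $\wt G_n(\A_\bfh)$ with the following properties.
\begin{enumerate}
\item The Fourier series \eqref{eq:lift} defines an equivariant embedding
\[
I_n:\Theta_n(d,\epsilon)\hookrightarrow\cM_n^\ell,
\]
which is unique up to a scalar. Denote its image by $\cL_n(d,\epsilon)$.
\item The forms in $\cL_n(d,\epsilon)$ are genus invariant.
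Their coefficients $a_T$ vanish unless $T$ has rank $n-1$ or $\det T\in dF^{\times2}$.
In the latter case $a_T$ is a product of local factors, given at almost all places by Proposition~\ref{prop:unram}.
\item For $S>0$ of size $r<n$, the theta components of index $S$ of the forms in $\cL_n(d,\epsilon)$ span
\[
\cL_{n-r}\bigl(d\det S,\ (\epsilon_v\chi_v(\det S))_v\bigr),
\]
where $\chi$ is the quadratic character of $E/F$.
\item The space $\cL_n(d,\epsilon)$ consists of cusp forms if and only if $\epsilon_v=-1$ at some place $v$ that is real or split in $E$.
\end{enumerate}
\end{thm}

Taking $S=1_{n-1}$ in (3) recovers the unary theta series $\cL_1(d,\epsilon)$.
The change of signs in (3) is the counterpart of the rule found in \cite{Takeda} for integral weight.

Let $\cL_n^\ell$ be the sum of the spaces $\cL_n(d,\epsilon)$ of weight $\ell$.
The summands are pairwise nonisomorphic, and $\cL_n^\ell=0$ unless $\ell_v=n\pm\frac12$ for all $v\in\bfa$.

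\begin{thm}\label{thm:B}
Let $n\geq2$ and $\ell\in(\frac12+\Z)^\bfa$.
\begin{enumerate}
\item If $\ell_v<n-\frac12$ for some $v$, then $\cM_n^\ell=0$.
\item If $\ell_v=n-\frac12$ for some $v$, then $\cM_n^\ell=\cL_n^\ell$.
\item For arbitrary $\ell$, a cusp form in $\cM_n^\ell$ is genus invariant if and only if it lies in $\cL_n^\ell$.
\end{enumerate}
\end{thm}

Assertion (2) is the Serre--Stark theorem in degree $n$.
By (3), no other Hilbert cusp form of half-integral weight has a Hermitian lift of Ikeda type.
Over $\Q$, the lifts include the following series.

\begin{cor}\label{cor:Q}
Let $F=\Q$ and $n\geq2$, and let $c$ be a sufficiently divisible positive integer.
For an integral Hermitian matrix $T>0$ with $T\equiv1_n\pmod c$, let $D_j(T)$ be the greatest common divisor of its minors of size $j$.
Let $T$ run over those matrices for which $D_1(T),\ldots,D_n(T)$ are all squares.
Then there are signs $\varepsilon(T)$ and $\varepsilon'(T)$ such that
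\[
\sum_T\varepsilon(T)\sqrt{D_1(T)\cdots D_{n-1}(T)}\;e^{2\pi\sqrt{-1}\tr(TZ)}
\]
is a Hermitian modular form of weight $n-\frac12$, and
\[
\sum_T\varepsilon'(T)\sqrt{D_1(T)\cdots D_n(T)}\;e^{2\pi\sqrt{-1}\tr(TZ)}
\]
is a Hermitian cusp form of weight $n+\frac12$.
\end{cor}

The main difficulty is to construct the local representations.
We realize them on sections of a line bundle over the Hermitian matrices whose determinant lies in one square class.
The Siegel parabolic subgroup acts geometrically, and one copy of $\Mp_2$ acts by partial Fourier transforms.
The compatibility of the two actions reduces to a single relation in degree two.
We prove this relation by enlarging $\SU_{2,2}=\Spin_6$ to $\Spin_7$, where it follows from Waldspurger's description of the theta lifts of quadratic characters of $\SO_3$.
The argument is uniform in the place, so ramified and dyadic places need no separate treatment.

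Several ideas come from earlier work.
Automorphy is checked on Fourier--Jacobi expansions, as in \cite{Ikeda2001,IY,Yamana}.
Gluing representations of parabolic subgroups is the method used by Kazhdan and Savin \cite{KS} and Torasso \cite{Torasso} for minimal representations.
For split $\Spin_7$ the minimal representation is known \cite{Torasso,BFG}, and models on a null cone are studied in \cite{KM}.
Our lifts are holomorphic unitary analogues of the exceptional representations of Kazhdan and Patterson \cite{KP}, whose Shalika functionals and Fourier coefficients were determined in \cite{Kaplan,KaplanMollers,Cai}.
Those representations are residues of Eisenstein series, and on the double cover of $\GL_r$ they have no cuspidal analogue for $r>2$; see \cite{FG}.

Section~\ref{sec:prelim} collects the facts that we quote about covers, Weil representations and modular forms.
The local representations are constructed in Section~\ref{sec:local}.
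In Section~\ref{sec:descent} we characterize them and compute their Fourier--Jacobi modules and spherical vectors.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:lift}, Theorem~\ref{thm:B} in Section~\ref{sec:global}, and Corollary~\ref{cor:Q} in Section~\ref{sec:Q}.

\subsection*{Notation}

The adele ring of the totally real field $F$ is $\A$, its finite part is $\A_\bfh$, and $E_v=E\otimes_FF_v$.
The quadratic character of $E/F$ is $\chi=\prod_v\chi_v$, and $(\ ,\ )_v$ is the quadratic Hilbert symbol.
We use the standard character $\psi$ of $F\backslash\A$.
Its archimedean part is $e_\infty(x)=\prod_{v\in\bfa}\exp(2\pi\sqrt{-1}\,x_v)$, and $\psi_v$ is trivial on the ring of integers $\cO_v$ for $v\in\bfh$.
Schwartz--Bruhat spaces are denoted by $\cS(\cdot)$.

Let $\Her_n$ be the space of Hermitian matrices of size $n$.
We put $T[a]=a^*Ta$, write $\oplus$ for block diagonal sums, and put $T_d=1_{n-1}\oplus d$.
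The conditions $T>0$ and $T\geq0$ are imposed at all real places.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unitary groups and their subgroups}

Let $G=G_n$ be the special unitary group of $\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$, so that $G_1=\SL_2$.
Its Siegel parabolic subgroup $P=MN$ has elements
\[
\bfm(a)=\begin{pmatrix}a&0\\0&(a^*)^{-1}\end{pmatrix},\qquad
\bfn(z)=\begin{pmatrix}1_n&z\\0&1_n\end{pmatrix},
\]
where $z\in\Her_n$ and $\det a$ is fixed by conjugation.
We attach the index $n$ to $P$, $M$ and $N$ when necessary.
Put $T[\bfm(a)]=T[a]$ and $\psi_T(\bfn(z))=\psi(\tr(Tz))$.
The stabilizer $H_T\subset M$ of a nondegenerate $T$ consists of the isometries of determinant $\pm1$, and contains $\SU(T)$ with index two.

For $v\in\bfh$, the $M(F_v)$-orbit of a nondegenerate $T$ is determined by $\det T$ modulo squares.
The same holds for $M(F)$ and $T>0$.
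Both statements follow from the classification of Hermitian forms, since every element of norm one is the determinant of an isometry.

Let $\SL_2^{(i)}\subset G$ act on the $i$-th hyperbolic plane, with torus elements $h_i(a)$ and Weyl element $w_i$.
We write $\SL_2$ for $\SL_2^{(n)}$.
The groups $P$ and $\SL_2$ generate $G$ over $F$ and over each $F_v$.
For $r<n$, embed $G_{n-r}$ by the last $n-r$ planes.
Let $U_r$ be the unipotent radical of the stabilizer of the span of the first $r$ basis vectors; its center is $\Her_r$.
Put
\[
\cJ=U_{n-1}\rtimes\SL_2,\qquad
B=\left\{b(y,x)=\bfm\begin{pmatrix}1_{n-1}&y\\0&x\end{pmatrix}\right\}\subset\cJ\cap M.
\]
The group $\cJ$ is normalized by the group $L\subset M$ of block diagonal matrices of type $(n-1,1)$.
For $S\in\Her_{n-1}$ we have
\begin{equation}\label{eq:orbit}
(S\oplus t)[b(y,x)]=\begin{pmatrix}S&Sy\\y^*S&S[y]+tx^2\end{pmatrix},
\end{equation}
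and we use this notation also for $x=0$.

\subsection{Metaplectic covers}

An absolutely almost simple, simply connected group $H$ has a canonical central extension by $\mathbf K_2$.
This extension has no nontrivial automorphisms, and its pullback along a homomorphism of Dynkin index $j$ is the $j$-th multiple of the canonical extension \cite[\S4]{BD}.
The Hilbert symbols turn it into double covers $\wt H(F_v)$ and $\wt H(\A)$ \cite[\S10]{BD}.
We use the following consequences.
\begin{itemize}
\item The cover splits over $H(F)$, over $H(\cO_v)$ for almost all $v$, and uniquely over unipotent subgroups.
For $H=\SL_2$ it is the usual metaplectic group.
\item On a subgroup of index one it restricts to the canonical cover.
Over a subgroup of index two it has a \emph{canonical splitting}.
This splitting is compatible with the splitting over $H(F)$, with conjugation, and with restriction to simply connected subgroups.
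\item The adjoint group acts on the cover and respects these structures.
An element that centralizes a simply connected subgroup centralizes its preimage.
For $\SL_2$, conjugation by $\diag(c,1)$ multiplies a lift of $\diag(a,a^{-1})$ by $(a,c)_v$.
\end{itemize}
Here ``index'' means Dynkin index.
In $G$, the subgroups $\SL_2^{(i)}$ and $G_{n-r}$ have index one, and $\SU(T)$ has index two.
A tilde denotes the preimage of a subgroup, and subgroups with one of the above splittings are regarded as subgroups of the cover.
We fix a lift of $w_n$, and take its conjugates under permutation matrices as lifts of the $w_i$.

\subsection{Weil representations and Fourier--Jacobi modules}

For $t\in F_v^\times$, let $\omega_t=\omega_t^+\oplus\omega_t^-$ be the Weil representation of $\Mp_2(F_v)$ on $\cS(F_v)$, decomposed into even and odd functions.
The element $\bfn(z)$ acts by $\psi_v(tzx^2)$, and the Weyl element acts by a multiple of the Fourier transform with kernel $\psi_v(2txx')$.
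A lift $\wt h$ of $\diag(a,a^{-1})$ sends $\Phi(x)$ to $\gamma_t(\wt h)|a|^{1/2}\Phi(ax)$, where $\gamma_t$ is a genuine character satisfying
\begin{equation}\label{eq:gamma}
\gamma_{ct}(\wt h)=(a,c)_v\,\gamma_t(\wt h),\qquad\gamma_t(\wt h)^2=(a,-1)_v.
\end{equation}
Conjugation by $\diag(c,1)$ carries $\omega_t^\pm$ to $\omega_{ct}^\pm$.

For nondegenerate $S\in\Her_r(F_v)$, let $\omega_S$ be the Schr\"odinger representation of $U_r(F_v)$ on $\cS(M_{r,n-r}(E_v))$ with central character $\psi_S$.
It extends to the linear group $U_r\rtimes G_{n-r}$ (see \cite[\S2]{Yamana}), and the extension is unique because $G_{n-r}(F_v)$ is perfect.
For $r=n-1$, put $\omega_{S,t}=\omega_S\otimes\omega_t$.
This is a genuine representation of $\wt\cJ$ on $\cS(E_v^{n-1}\oplus F_v)$.
The group $N$ acts at the point $(y,x)$ by the character attached to the matrix \eqref{eq:orbit}.
If $\wt h$ lifts $h_n(x)$, then
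\begin{equation}\label{eq:Baction}
\bigl(\omega_{S,t}(\wt h\,b(y,1))\Phi\bigr)(0,1)=\chi_v(x)^{n-1}\gamma_t(\wt h)\,|x|^{n-1/2}\,\Phi(y,x).
\end{equation}
We use the same symbols for the adelic representations.

Let $v$ be finite, and let $\Pi$ be a smooth genuine representation of $\wt G(F_v)$.
Write $\Pi_T$ for its $(N,\psi_T)$-coinvariants.
A \emph{functional of index $T$} is a linear form on $\Pi_T$.
The $\psi_S$-coinvariants of $\Pi$ under the center of $U_r$ have the form $\omega_S\otimes\FJ_S(\Pi)$, where $\FJ_S(\Pi)$ is a smooth genuine representation of $\wt G_{n-r}(F_v)$; compare \cite{Weissman}.
These functors are exact.
Evaluation at $0$ in $\omega_S$ gives
\begin{equation}\label{eq:FJ}
\Pi_{S\oplus T'}\simeq\FJ_S(\Pi)_{T'}
\end{equation}
for all $T'$, compatibly with $\SU(T')$ when $T'$ is nondegenerate.
We also use repeatedly that an element of an abelian unipotent group acts trivially on a smooth representation if it acts trivially on all twisted coinvariants.

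\begin{lem}\label{lem:nonsingular}
If $\Pi_T=0$ for every nondegenerate $T$, then $\Pi=0$.
\end{lem}

\begin{proof}
Otherwise choose $T$ of maximal rank $r<n$ with $\Pi_T\neq0$.
We may assume that $T=S\oplus0$.
By \eqref{eq:FJ}, the module $\FJ_S(\Pi)$ is nonzero and $N_{n-r}$ acts trivially on it.
The conjugates of $N_{n-r}$ generate a group containing $\Mp_2$, which contradicts genuineness.
\end{proof}

The following is part of Waldspurger's description of the theta correspondence for $(\Mp_2,\SO_3)$ \cite{Waldspurger}.

\begin{prop}\label{prop:Wlocal}
Let $v$ be finite, and let $(V,q)$ be a ternary quadratic space over $F_v$ with spinor norm $\nu$.
Let $\Mp_2$ act on $\cS(V)$ by the Weil representation, and let $\SO(V)$ act linearly.
Suppose that $q(u)=s\neq0$, and let $\Delta_u$ be the discriminant of $u^\perp$.
Then $\omega_s^\pm\boxtimes(\nu(\cdot),\Delta_u)_v$ is a quotient of $\cS(V)$, where the sign is $+$ if and only if $V$ is isotropic.
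\end{prop}

The quadric $q=s$ is a single $\SO(V)$-orbit.
Hence every distribution on it that transforms by $(\nu(\cdot),\Delta_u)_v$ has the form $\Phi\mapsto(\beta\Phi)(1)$ for an $\Mp_2$-map $\beta:\cS(V)\to\omega_s$.

\subsection{Modular forms of half-integral weight}

The archimedean cover $\wt G_\infty$ carries a genuine factor of automorphy $j_\ell(g,Z)$ whose square is $\prod_v\det(C_vZ_v+D_v)^{2\ell_v}$.
With $\bfi=\sqrt{-1}\,1_n$, put
\[
W_T^\ell(g)=j_\ell(g,\bfi)^{-1}e_\infty(\tr(T\,g\langle\bfi\rangle)).
\]
The space $\cM_n^\ell$ consists of the genuine functions $f$ on $G(F)\backslash\wt G(\A)$ that are fixed by an open subgroup of $\wt G(\A_\bfh)$ and have an absolutely convergent expansion
\[
f(g_\infty g_\bfh)=\sum_{T\geq0}a_T(g_\bfh f)\,W_T^\ell(g_\infty).
\]
The form is cuspidal if only $T>0$ occur.
The forms of a given level make up a finite-dimensional space.
By strong approximation, $f$ is determined by its classical component $\sum_Ta_T(f)e_\infty(\tr(TZ))$.

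Each $a_T$ is a functional of index $T$ at every finite place.
Write $\gamma\in M(F)$ as $\gamma_\infty\gamma_\bfh$ in the cover.
Left invariance under $\gamma$ means that
\begin{equation}\label{eq:rule}
a_{T[\gamma]}=j_\ell(\gamma_\infty,\bfi)^{-1}\,a_T\circ\gamma_\bfh .
\end{equation}
For $T>0$ and $\gamma\in\SU(T)(F)$ we use the canonical splittings, and then $j_\ell(\gamma_\infty,\bfi)=1$.

\begin{rem}
Let $n\geq2$.
Two multiplier systems of weight $\ell$ on an arithmetic subgroup differ by a character of finite order.
By the congruence subgroup property \cite{Raghunathan,PR}, they agree on a congruence subgroup.
Thus $\cM_n^\ell$ contains the classical forms for all arithmetic subgroups and all multiplier systems.
\end{rem}

For $S>0$ of size $r$, the theta decomposition of the Fourier--Jacobi coefficient of index $S$ (see \cite{Ikeda1994} and \cite[\S6]{Ikeda2008}) is a map
\begin{equation}\label{eq:thetadec}
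\cT_S:\cM_n^\ell\longrightarrow\omega_{S,\bfh}\otimes\cM_{n-r}^{\ell-r},\qquad
a_{T'}\bigl((\cT_Sf)(0)\bigr)=a_{S\oplus T'}(f),
\end{equation}
equivariant under the finite adelic points of $U_r\rtimes\wt G_{n-r}$.
Here $\cT_Sf$ is viewed as a Schwartz function with values in $\cM_{n-r}^{\ell-r}$.
Its values are the \emph{theta components} of $f$.

\begin{lem}\label{lem:spectrum}
Let $v\in\bfh$, let $\Pi\subset\cM_n^\ell$ be stable under $\wt G(F_v)$, and let $O\subset\Her_n(F_v)$ be open.
If $a_T$ vanishes on $\Pi$ for all rational $T\in O$, then $\Pi_{T'}=0$ for all $T'\in O$.
In particular, $\Pi=0$ if $a_T$ vanishes on $\Pi$ for all $T>0$.
\end{lem}

\begin{proof}
Average $f\in\Pi$ against $\psi_{T'}^{-1}$ over a large compact subgroup of $N(F_v)$.
This removes all coefficients with $T\notin O$, so the average is zero.
The last assertion follows from Lemma~\ref{lem:nonsingular}.
\end{proof}

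In degree one, $\cM_1^\kappa=0$ if some $\kappa_v$ is negative.
We also need the Serre--Stark theorem in the generality given by Gelbart and Piatetski-Shapiro \cite{SS,GPS}; it is contained in the description of the discrete spectrum in \cite{Waldspurger}.

\begin{prop}\label{prop:Wglobal}
If $\kappa_v=\frac12$ for some $v$, then $\cM_1^\kappa=\cL_1^\kappa$.
Moreover, an irreducible genuine cuspidal representation of $\Mp_2(\A)$ with one local component of the form $\omega_t^+$ consists of unary theta series.
\end{prop}

\section{Construction of the local theta representations}\label{sec:local}

In this section and the next, $v$ is a finite place and $k=F_v$.
Algebraic groups stand for their groups of $k$-points, and we omit $v$ from $\chi_v$ and from Hilbert symbols.

\subsection{The actions of the Siegel and Jacobi groups}

Let $T\in\Her_n(k)$ be nondegenerate.
Its orbit $\Omega=T[M]$ is open and closed in the set of nondegenerate matrices, and carries the invariant measure $|\det T'|^{-n}dT'$.
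A \emph{Shalika character} is a genuine character $\xi$ of $\wt H_T$ that is trivial on $\SU(T)$.
There are two of them.
For $T=T_d$ we label them by
\begin{equation}\label{eq:xi}
\xi^\epsilon(\wt h)=\epsilon\,\chi(-1)^{n-1}\gamma_d(\wt h),\qquad\wt h\text{ a lift of }h_n(-1).
\end{equation}
Every pair $(T,\xi)$ is conjugate under $\wt M$ to some $(T_d,\xi^\epsilon)$.

A \emph{section} is a function $\varphi$ on $\wt M$ with $\varphi(hm)=\xi(h)\varphi(m)$ for $h\in\wt H_T$.
Let $\cH=\cH(T,\xi)$ be the Hilbert space of sections with $|\varphi|\in L^2(\Omega)$.
The group $\wt P$ acts on it by
\[
(\rho(m_1)\varphi)(m)=\varphi(mm_1),\qquad(\rho(\bfn(z))\varphi)(m)=\psi_{T[m]}(\bfn(z))\,\varphi(m).
\]
By Mackey theory, the two choices of $\xi$ give irreducible and inequivalent representations.

Suppose that $T[m]=S\oplus t$ with $S$ of size $n-1$.
Define the \emph{slice} $\varphi_m$, a function on $E_v^{n-1}\times k^\times$, by
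\begin{equation}\label{eq:slice}
\varphi(mb)=(\omega_{S,t}(b)\varphi_m)(0,1)\qquad(b\in\wt B),
\end{equation}
where the right-hand side is read from \eqref{eq:Baction}.
Since $mh_n(-1)m^{-1}\in H_T$, the slice is even or odd in $x$, with a parity independent of $\varphi$.
For $(T,\xi)=(T_d,\xi^\epsilon)$ and $m=1$, this parity is $\epsilon$.

Call a unitary representation of $\wt\cJ$ \emph{elementary} if it is a direct integral, over the nondegenerate $S\in\Her_{n-1}(k)$, of finite sums of completions of the $\omega_S\otimes\omega_t^\pm$.

\begin{lem}\label{lem:rigid}
\begin{enumerate}
\item A unitary $(\wt\cJ\cap\wt P)$-isomorphism between elementary representations is $\wt\cJ$-equivariant.
\item The action of $\wt\cJ\cap\wt P$ on $\cH$ has a unique elementary extension $\rho$ to $\wt\cJ$.
It satisfies $\rho(l)\rho(g)\rho(l)^{-1}=\rho(lgl^{-1})$ for $l\in\wt L$ and $g\in\wt\cJ$.
\end{enumerate}
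\end{lem}

\begin{proof}
An isomorphism as in (1) commutes with the center of $U_{n-1}$, so it decomposes over $S$.
By the Stone--von Neumann theorem, each component is the identity of $\omega_S$ tensored with an isomorphism for the Borel subgroup of $\Mp_2$.
The representations $\omega_t^\pm$, for $t\in k^\times/k^{\times2}$, remain irreducible and pairwise inequivalent as unitary representations of this Borel subgroup.
This proves (1).

The matrices in $\Omega$ with a given nondegenerate upper left block $S$ form one orbit \eqref{eq:orbit}.
The measure on this fiber is a multiple of $|x|^{1-2n}dy\,dx$.
Thus the slices identify the fiber of $\cH$ with the completion of $\omega_S\otimes\omega_t^\pm$, which gives the extension.
The conjugate of an elementary representation by $l$ is elementary, so the remaining assertions follow from (1).
\end{proof}

\begin{lem}\label{lem:fiber}
For $0<r<n$, fibering $\Omega$ by the upper left block $S$ of size $r$ gives
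\[
\cH\simeq\int^\oplus\omega_S\mathbin{\widehat\otimes}\cH(T',\xi')\,dS,
\]
where $S\oplus T'\in\Omega$ and $\xi'$ is a Shalika character in degree $n-r$.
This decomposition is equivariant under $U_r\wt P_{n-r}$ and under $\Mp_2$.
\end{lem}

\begin{proof}
The fiber over a nondegenerate $S$ is one orbit of $(U_r\cap M)M_{n-r}$, with stabilizer $H_{T'}$.
Both sides are therefore induced from characters of $\wt H_{T'}N$.
These characters agree for a suitable $\xi'$, because the canonical splittings are compatible.

The tensor product action of $\wt\cJ$ is elementary.
Indeed, its fiber over a block $S_1$ of size $n-1$ is the product of some $\omega_t^\pm$ and a representation of the linear group $\cJ$ that is irreducible under $U_{n-1}$, with central character $\psi_{S_1}$.
The latter representation is $\omega_{S_1}$.
Now apply Lemma~\ref{lem:rigid}(1).
\end{proof}

Conjugating by permutation matrices, we obtain actions $\rho_i$ of $\Mp_2^{(i)}$ on $\cH$.
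By Lemma~\ref{lem:rigid}(2), they do not depend on the permutations chosen.

\subsection{Degree two}\label{subsec:two}

The following proposition is the heart of the construction.

\begin{prop}\label{prop:two}
Let $n=2$ and $\cH=\cH(T_d,\xi^\epsilon)$.
\begin{enumerate}
\item Put $\bfw=w_2w_1$ and $A=\rho_2(w_2)\rho_1(w_1)$. Then
\begin{equation}\label{eq:relation}
\rho(m)A=A\rho(\bfw^{-1}m\bfw)\qquad(m\in\wt M).
\end{equation}
\item The slices over $s\in k^\times$ have parity $\epsilon\chi(s)$.
\end{enumerate}
\end{prop}

To prove it we enlarge the group.
Put $V=E_v\oplus k$, with the form $q(y,x)=yy^*+dx^2$.
Put $V_5=k\oplus V\oplus k$, with the form $(s,u,t)\mapsto q(u)-st$.
For $u=(y,x)$ and $T'=\left(\begin{smallmatrix}s&y\\y^*&t\end{smallmatrix}\right)$, this form is $dx^2-\det T'$.
The group $G_2$ is the spin group of the sum of $(\Her_2,-\det)$ and a hyperbolic plane.
It therefore embeds, with Dynkin index one, in the spin group $\sG$ of the sum of $V_5$ and a hyperbolic plane.

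Let $\sP=\sM\sN$ be the maximal parabolic subgroup of $\sG$ with $\sP\cap G_2=P$.
The character group of $\sN$ is $V_5$, and $\bfm(a)$ acts on it by $(T',x)\mapsto(T'[a],x\det a)$.
The group $\sM$ is transitive on the cone
\[
C=\{(s,u,t)\neq0: st=q(u)\}.
\]
With respect to the torus $h_1(k^\times)h_2(k^\times)$, the roots of $\sG$ form a system of type $B_2$.
The long roots belong to $\SL_2^{(1)}$ and $\SL_2^{(2)}$.
Each short root group is a copy of $V$.
We use $Y\subset\sN$ and $X,\bar X\subset\sM$, where $X$ preserves $s$ and $\bar X$ preserves $t$.
The group $X$ is simply transitive on each fiber of $C$ with fixed $s\neq0$, and $\bar X$ on each fiber with fixed $t\neq0$.
The Heisenberg groups $\sU_2=\langle X,Y\rangle$ and $\sU_1=\langle\bar X,Y\rangle$ are normalized by $\SL_2^{(2)}$ and $\SL_2^{(1)}$, respectively, and
\begin{equation}\label{eq:roots}
w_2^{-1}Xw_2=Y,\qquad w_1^{-1}Yw_1=\bar X.
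\end{equation}

Let $D$ be the quaternion algebra with $\Spin(V)=D^1$ and $\SO(V)=D^\times/k^\times$.
Write $\nu$ for the reduced norm, which induces the spinor norm.
The centralizer of the above torus is $\sL=h_2(k^\times)\times D^\times$.
Here $D^\times\subset\Spin(V_5)$ scales $s$ by $\nu$ and $t$ by $\nu^{-1}$.
The subgroup $D^1$ has Dynkin index two, so it is canonically split.
As a subgroup of the adjoint group, $\SO(V)$ acts on $\wt\sG$ and centralizes both $\Mp_2^{(i)}$.

\begin{lem}\label{lem:commutator}
For $o\in\SO(V)$ and $g\in\wt D^\times$, we have $ogo^{-1}\in(\nu(o),\nu(g))\,gD^1$.
\end{lem}

\begin{proof}
The element $o$ acts on $\wt D^\times/D^1$ by multiplication by a sign $c(o,g)$.
This sign is continuous and bimultiplicative, so it depends only on the square classes of $\nu(o)$ and $\nu(g)$.
If $D$ is split, take $o=\diag(a,1)$ and $g$ over $\diag(b,1)$.
Then $g$ lies in the torus of a long root $\Mp_2$ in the cover of $\Spin(V_5)$, on which $o$ acts as $\diag(a,1)$.
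Hence $c(o,g)=(a,b)$.
This computation is also valid at real places.

If $D$ is a division algebra, choose a quaternion algebra over $F$ ramified exactly at $v$ and at one real place.
At this real place both signs are trivial, by connectedness.
For rational $o$ and $g$, the local signs $c(o,g)$ have product one, since the canonical and rational splittings are compatible.
Hilbert reciprocity and weak approximation give the formula at $v$.
\end{proof}

The stabilizer of $(1,0,0)$ in $\sM$ is $R=R_0\bar X$, where $R_0=h_2(k^\times)\times D^1$.
Let $\sigma$ be the genuine character of $\wt R$ that is trivial on $D^1\bar X$ and takes the value $\chi(a)\gamma_d(\wt h)|a|^{3/2}$ on a lift $\wt h$ of $h_2(a)$.
The functions on $\wt\sM$ with $\varphi(rm)=\sigma(r)\varphi(m)$ are the sections of a line bundle $\cE$ over $C$.
Since $|a|^{3/2}$ is the half-density factor, the square-integrable sections form a unitary representation $(\rho,\sH)$ of $\wt\sP$.

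By the choice of $\sigma$, the action on the fiber $s=1$ is the restriction of the Weil representation of $\sU_2\rtimes\Mp_2^{(2)}$ on $L^2(V)$.
Conjugation by $\wt D^\times$ gives the same for every $s\neq0$, with the quadratic form $q/s$.
We obtain an action $\rho_2$ of $\Mp_2^{(2)}$ on $\sH$, and symmetrically an action $\rho_1$ along the fibers with fixed $t$.
A Heisenberg representation has only one extension to $\Mp_2$.
Hence $\rho_1$ and $\rho_2$ are compatible with conjugation by $\wt\sL$, and they are exchanged by the transposition in $\wt M$.

The group $M$ is transitive on the subset $x\neq0$ of $C$, with stabilizer $\SU(T_d)$.
By the conjugacy of Levi subgroups, an element of $\sM$ carries this point to $(1,0,0)$ and its stabilizer in $M$ to $D^1$.
So $\SU(T_d)$ acts trivially on the fiber of $\cE$, and
\[
\sH|_{\wt P}\simeq\cH(T_d,\xi^+)\oplus\cH(T_d,\xi^-).
\]
The fiber over $s$ restricts to $\omega_{s,d/s}$ on $\wt\cJ$.
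By Lemma~\ref{lem:rigid}(1), the new actions $\rho_i$ agree with the old ones.

The group $\SO(V)$ preserves $\sigma$, so it acts on $\cE$, trivially over $(1,0,0)$.
Put $\delta=-\det q$; then $u^\perp$ has discriminant $\delta q(u)$.

\begin{lem}\label{lem:lines}
The group $\SO(V)$ acts on the fiber of $\cE$ over $(s,0,0)$ by $(\nu(\cdot),s)$, and on the fiber over $(0,0,t)$ by $(\nu(\cdot),\delta t)$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:commutator} gives the first assertion.
It also shows that the second character is $(\nu(\cdot),ct)$ for some $c$ independent of $t$.
Let $t=q(u)\neq0$.
The point $(1,u,t)$ is obtained from $(1,0,0)$ by an element of $X$, and from $(0,0,t)$ by an element of $\bar X$.
Both elements are fixed by $\SO(u^\perp)$.
Hence $(\nu(\cdot),ct)$ is trivial on $\SO(u^\perp)$, whose spinor norms are the norms from $k(\sqrt{\delta t})$.
Thus $ct$ is $1$ or $\delta t$ modulo squares.
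As $q$ represents more than one square class, we can choose $t$ so that $ct$ is not a square.
Therefore $c=\delta$ modulo squares.
\end{proof}

Let $\cD$ be the space of locally constant sections of $\cE$ with compact support, and let $\cD'$ be the subspace supported in $t\neq0$.
The space $\cD'$ is stable under $\wt\sL\bar X$ and under $\rho_1$.
For $s\neq0$, choose $l\in\wt\sL$ that carries $(1,0,0)$ to $(s,0,0)$, and put
\[
\Lambda_s(\varphi)=\int_X\varphi(lx)\,dx\qquad(\varphi\in\cD).
\]

\begin{lem}\label{lem:key}
There is an $\Mp_2^{(1)}$-map $\beta:\cD'\to\omega_s$ with $\Lambda_s(\varphi)=(\beta\varphi)(1)$.
\end{lem}

\begin{proof}
Write $\Lambda_s=\int\Lambda_{s,t}\,dt$, where $\Lambda_{s,t}$ is the integral over the points $(s,u,t)$ with $q(u)=st$.
Trivialize $\cE$ over the fiber with fixed $t$ by means of $\bar X$.
Then $\rho_1$ acts on $\cS(V)$ by the Weil representation of $q/t$, and $\Lambda_{s,t}$ is a distribution on the quadric $q/t=s$.
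By Lemma~\ref{lem:lines}, this distribution transforms by $(\nu(\cdot),\delta st)$ under the linear action of $\SO(V)$.
Since $\delta st$ is the discriminant of $u^\perp$, Proposition~\ref{prop:Wlocal} gives $\Lambda_{s,t}(\varphi)=(\beta_t\varphi)(1)$ with $\beta_t:\cD'\to\omega_s$ equivariant.

For $a$ near $1$, the element $h_2(a)$ fixes $\varphi$, commutes with $\rho_1$, and changes $t$ into $a^2t$.
Hence $t\mapsto\beta_t\varphi$ is locally constant, with compact support in $k^\times$.
Put $\beta=\int\beta_t\,dt$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write $m'=\bfw^{-1}m\bfw$.
We prove \eqref{eq:relation} on $\sH$ for all $m\in\wt\sM$.
It holds for $m\in\wt\sL$ by the compatibility noted above, and for $m\in X$ by \eqref{eq:roots}.

Take $s=1$ and $l=1$ in Lemma~\ref{lem:key}.
For $\varphi\in\cD'$, the section $A\varphi$ is locally constant on $s\neq0$.
Since $\rho_2(w_2)$ is a Fourier transform along the fibers, there is a constant $c\neq0$ such that
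\[
(A\varphi)(1)=c\,\Lambda_1(\rho_1(w_1)\varphi)=c\,(\omega_1(w_1)\beta\varphi)(1).
\]
Denote the last expression by $\mu(\varphi)$.

For $\wt h$ over $h_1(a)$ we have $(\beta\varphi)(a)=\gamma_1(\wt h)^{-1}|a|^{-1/2}\Lambda_1(\rho(\wt h)\varphi)$.
This formula extends $\beta$ to an $X$-invariant map from $\cD$ to functions on $k^\times$.
Every $X$-orbit in $C$ meets the set $t\neq0$, so $\cD$ is spanned by the $X$-translates of $\cD'$.
Thus $\beta(\cD)\subset\cS(k)$, and $\mu$ extends to an $X$-invariant functional on $\cD$.

We claim that $\mu\circ\rho(r')=\sigma(r)\mu$ for $r\in\wt R$.
For $r\in\bar X$ this is the invariance under $X$.
For $r\in\wt R_0$ it holds on $\cD'$ by the known case of \eqref{eq:relation}, and then on $\cD$ because $r'$ normalizes $X$.
Consequently
\[
(A_0\varphi)(m)=\mu(\rho(m')\varphi)
\]
defines a map from $\cD$ to sections of $\cE$, and $\rho(m)A_0=A_0\rho(m')$ for all $m\in\wt\sM$.

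If $\varphi\in\cD'$ and $m\in\wt\sL X$, then $\rho(m')\varphi\in\cD'$, and
\[
(A_0\varphi)(m)=(A\rho(m')\varphi)(1)=(A\varphi)(m).
\]
Hence $A_0\varphi=A\varphi$ on the set $s\neq0$, whose complement has measure zero.
For any $m\in\wt\sM$, relation \eqref{eq:relation} therefore holds on $\cD'\cap\rho(m')^{-1}\cD'$.
This space is dense in $\sH$, which proves (1).

For (2), write $E=F(\sqrt\Delta)$ and let $o\in\SO(V)$ be $(y,x)\mapsto(-y,x)$, so that $\nu(o)=-\Delta$.
Let $\wt h$ lift $h_2(-1)$.
The element $oh_2(-1)$ of the adjoint group is $-1$ on the six-dimensional quadratic space of $G_2$.
Hence the operator $o\,\rho(\wt h)$ commutes with $\wt P$, and is a scalar on $\cH(T_d,\xi^\epsilon)$.
By Lemma~\ref{lem:lines} and \eqref{eq:gamma}, it acts on the slices over $s$ as the reflection $x\mapsto-x$ multiplied by
\[
(-\Delta,s)\,\chi(-1)\gamma_{d/s}(\wt h)=\chi(s)\,\chi(-1)\gamma_d(\wt h).
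\]
So the product of the parity and $\chi(s)$ is constant, and at $s=1$ it equals $\epsilon$.
\end{proof}

\subsection{Arbitrary degree}

\begin{thm}\label{thm:local}
For every $n$, the actions of $\wt P$ and $\wt\cJ$ on $\cH(T,\xi)$ extend to a unitary representation of $\wt G$.
\end{thm}

\begin{proof}
We may assume that $n\geq2$.
Since $\omega_S$ is a representation of $G_2$ when $r=n-2$, Lemma~\ref{lem:fiber} and Proposition~\ref{prop:two} give \eqref{eq:relation} for the last two planes.
By permutation it holds for every pair of planes.

Take $m$ to be the transposition of two planes $i$ and $j$.
It commutes with $w_iw_j$, so \eqref{eq:relation} shows that $\rho_i(w_i)$ and $\rho_j(w_j)$ commute.
By Lemma~\ref{lem:rigid}, $\rho_i$ also commutes with the Borel subgroup of $\Mp_2^{(j)}$.
Hence the $\rho_i$ combine into a representation of the preimage $\wt Q$ of $\prod_i\SL_2^{(i)}$.
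Put $\bfw=w_n\cdots w_1$.
The group $M$ is generated by the copies of $M_2$, each of which commutes with the $\rho_i$ for the other planes.
It follows that
\begin{equation}\label{eq:normalize}
\rho(m)\rho(\bfw)=\rho(\bfw)\rho(\bfw^{-1}m\bfw)\qquad(m\in\wt M).
\end{equation}

We may therefore define $\rho$ on the big cell $\mathcal C=\wt P\bfw\wt P$ by $\rho(p\bfw p')=\rho(p)\rho(\bfw)\rho(p')$.
We claim that $\rho(gg')=\rho(g)\rho(g')$ whenever $g,g',gg'\in\mathcal C$.
By \eqref{eq:normalize} and the diagonalization of Hermitian matrices, it suffices to take $g=\bfw\bfn(z)$ and $g'=\bfw$, with $z$ diagonal and invertible.
This is a relation in $\wt Q$.

Weil's lemma \cite[no.~42, Lemme~6]{Weil} says that a group is presented by the elements of a subset $\mathcal C$ and the products that stay in $\mathcal C$, provided that $\mathcal C^{-1}\cap\mathcal Ca\cap\mathcal Cb\cap\mathcal Cc\neq\varnothing$ for all $a,b,c$.
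This condition holds because the big cell is Zariski open and dense.
Thus $\rho$ extends to a homomorphism on $\wt G$, which agrees with the given actions of $\wt P$ and $\wt Q$.
It is continuous because it is continuous on $\mathcal C$.
\end{proof}

\begin{dfn}
The \emph{theta representation} $\Theta(T,\xi)$ is the space of $\wt G$-smooth vectors in $\cH(T,\xi)$.
We put $\Theta_{n,v}(d,\epsilon)=\Theta(T_d,\xi^\epsilon)$.
In particular, $\Theta_{1,v}(d,\epsilon)=\omega_d^\epsilon$.
\end{dfn}

\section{Local Fourier--Jacobi descent}\label{sec:descent}

\subsection{A characterization of the theta representations}

\begin{dfn}
Let $\Pi$ be a smooth genuine representation of $\wt G$.
A functional of index $S\oplus t$ \emph{factors through $\omega_{S,t}$} if it has the form $f\mapsto(\beta f)(0,1)$ for a $\wt\cJ$-map $\beta:\Pi\to\omega_{S,t}$.
A functional $\lambda$ of nondegenerate index $T$ is \emph{elementary} if there is a subset $\Sigma\subset\wt M$ such that $\Sigma\wt B$ is dense and, for each $m\in\Sigma$, the matrix $T[m]$ has the form $S\oplus t$ and $\lambda\circ m$ factors through $\omega_{S,t}$.
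\end{dfn}

\begin{prop}\label{prop:unique}
Let $\Theta=\Theta(T,\xi)$.
\begin{enumerate}
\item For nondegenerate $T'$, the space $\Theta_{T'}$ has dimension one if $T'\in\Omega$, and is zero otherwise.
Every functional of nondegenerate index $S\oplus t$ on $\Theta$ factors through $\omega_{S,t}$.
\item Let $\lambda\neq0$ be an elementary functional of index $T$ on a smooth genuine representation $\Pi$, and suppose that it transforms by $\xi$ under $\wt H_T$.
Then $f\mapsto(m\mapsto\lambda(mf))$ is a $\wt G$-map from $\Pi$ onto $\Theta$.
\item The representation $\Theta$ is irreducible and admissible.
\end{enumerate}
\end{prop}

\begin{proof}
Consider any nonzero smooth $\wt P$-stable space of sections.
Integration over $N$ multiplies its elements by arbitrary Schwartz functions on $\Her_n(k)$.
Hence the space contains all locally constant sections with compact support in $\Omega$.
For the same reason, its coinvariants at a nondegenerate $T'$ are given by evaluation if $T'\in\Omega$, and vanish otherwise.
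This proves the first assertion of (1).

A smooth vector is fixed by an open subgroup of $\{\bfm(a\oplus1)\}$, which has open orbits on the base of the fibration.
Therefore $(\rho(g)\varphi)_m=\omega_{S,t}(g)\varphi_m$ holds on every fiber, and not just almost everywhere.
So $\varphi_m$ is a $\wt\cJ$-smooth vector in $L^2(E_v^{n-1}\oplus k)$, that is, a Schwartz function.
This completes (1).

For (2), let $\varphi(m)=\lambda(mf)$.
For $m\in\Sigma$, the slice $\varphi_m$ is the image of $f$ in $\omega_{S,t}$.
Hence for $g\in\Mp_2$, the section attached to $gf$ has slices $\omega_{S,t}(g)\varphi_m$, and by density these determine it.
It follows that the kernel of our map is stable under $\Mp_2$ and $\wt P$, hence under $\wt G$.
So the image $\Pi'$ is a representation of $\wt G$.
The same formula shows that the actions on $\Pi'$ and $\Theta$ agree on $\Pi'\cap\Theta$ and preserve this intersection.
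It contains the compactly supported sections.
The quotients of $\Pi'$ and $\Theta$ by it thus have no nondegenerate coinvariants, and they vanish by Lemma~\ref{lem:nonsingular}.

Applying (2) to a nonzero subrepresentation of $\Theta$ proves irreducibility.
Irreducible smooth representations of finite central covers are admissible \cite{Bernstein}.
\end{proof}

\subsection{Fourier--Jacobi modules and singular functionals}

\begin{prop}\label{prop:FJ}
For nondegenerate $S$ of size $r<n$,
\[
\FJ_S(\Theta_{n,v}(d,\epsilon))\simeq\Theta_{n-r,v}(d\det S,\ \epsilon\chi(\det S)).
\]
\end{prop}

\begin{proof}
As in the preceding proof, restriction to the fiber in Lemma~\ref{lem:fiber} gives a nonzero equivariant map to $\omega_S\otimes\Theta(T',\xi')$.
So $\FJ_S(\Theta)$ maps onto $\Theta(T',\xi')$.
The kernel vanishes by \eqref{eq:FJ}, Proposition~\ref{prop:unique}(1) and Lemma~\ref{lem:nonsingular}.

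The sign attached to $\Theta(T',\xi')$ is the parity of the slices over $S\oplus1_{n-r-1}$.
By Lemma~\ref{lem:rigid}(2), this parity depends only on the isometry class of the block.
We may therefore replace the block by $1_{n-2}\oplus\det S$.
The fiber over $1_{n-2}$ has sign $\epsilon$, and Proposition~\ref{prop:two}(2) gives the result.
\end{proof}

\begin{prop}\label{prop:boundary}
Let $n\geq2$ and $\Theta=\Theta_{n,v}(d,\epsilon)$, and let $S$ be nondegenerate of size $n-1$.
Then $\Theta_{S\oplus0}$ has dimension one if $\epsilon\chi(\det S)=1$, and is zero otherwise.
A nonzero functional $\lambda^0$ of index $S\oplus0$ is invariant under the matrices $\bfm\left(\begin{smallmatrix}1_{n-1}&0\\z&1\end{smallmatrix}\right)$.
It factors through a theta representation of the group $\wt G_{n-1}$ that acts on the first $n-1$ planes.
\end{prop}

\begin{proof}
By \eqref{eq:FJ} and Proposition~\ref{prop:FJ}, $\Theta_{S\oplus0}$ is the Jacquet module of $\omega_t^\pm$.
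This gives the dimension, and shows that $\lambda^0(\varphi)$ is a multiple of $\varphi_m(0,0)$.
The lower triangular matrices act on this line by a character.
It is invariant under conjugation by $h_n(k^\times)$, so it is trivial.

The values $\varphi_m(0,x)$ with $x\neq0$ are invariant under $\SU(S)$, and hence so is $\lambda^0$.
Thus $\lambda^0$ transforms by a Shalika character of $\wt H_S$.
By Proposition~\ref{prop:unique}(2), it remains to prove that $\lambda^0$ factors through $\omega_{S',s}$ whenever $S=S'\oplus s$.
Applying $\FJ_{S'}$, we may assume that $n=2$ and $S=s$.

Let $\cW$ be the space of functions $g\mapsto\lambda^0(g\varphi)$ on $\Mp_2^{(1)}$.
The functional $\lambda^0$ is invariant under $\sU_1\cap G_2$, which is normalized by $\SL_2^{(1)}$.
Hence $\cW_t$ is a quotient of $\Theta_{t\oplus0}$ for each $t\neq0$.
A lift $\wt h$ of $h_2(a)$ acts on $\cW$ by $\chi(a)\gamma_{ds}(\wt h)|a|^{3/2}$, and on $\Theta_{t\oplus0}$ by $\chi(a)\gamma_{dt}(\wt h)|a|^{3/2}$.
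So $\cW_t=0$ unless $t\in sk^{\times2}$, and $\dim\cW_s=1$.
By Lemma~\ref{lem:nonsingular}, $\cW$ is irreducible.

Since $w_2$ commutes with $\Mp_2^{(1)}$, the functional $\lambda^0\circ w_2$ gives the same space $\cW$.
On $\Theta\cap\cD'$ this functional is a nonzero multiple of $\Lambda_s$.
The slices over $s$ are even, so $\Lambda_s$ is nonzero on some section with compact support in $\Omega\cap\{t\neq0\}$.
By Lemma~\ref{lem:key}, $\cW$ contains a nonzero function of the form $g\mapsto(\omega_s(g)\Phi)(1)$.
Being irreducible, it consists of such functions.
\end{proof}

\subsection{Unramified places}

The kernel of the Fourier transform gives the following observation, valid at every finite place.
Let $\Phi\in\omega_{S,t}$, and let $\mathfrak a$ be a fractional ideal.
If $\omega_{S,t}(w_n)\Phi$ is supported in $tx^2\in\mathfrak a^{-1}$, then
\begin{equation}\label{eq:constant}
\Phi(y,x)=\Phi(y,0)\qquad\text{whenever }tx^2\in\mathfrak a.
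\end{equation}

Call $v$ \emph{good} if it is odd and unramified in $E$, the character $\psi_v$ has conductor $\cO_v$, and the cover splits over $K=G(\cO_v)$.
The groups $\SL_2(\cO_v)$, and $\SU(T)(\cO_v)$ for unimodular $T$, then have no characters of order two.
So all their splittings agree.

\begin{prop}\label{prop:unram}
Let $v$ be good, and let $\varphi\in\Theta_{n,v}(d,\epsilon)^K$.
\begin{enumerate}
\item If some $t_i\in k^\times$ has odd or negative order, then every functional of index $\diag(t_1,\ldots,t_n)$ vanishes at $\varphi$.
\item Let $d$ be a unit.
Let $a_1\mid a_2\mid\cdots\mid a_n$ be nonzero elements of $\cO_v$, and let $\wt h_i$ lift $h_i(a_i)$. Then
\begin{equation}\label{eq:explicit}
\varphi(\wt h_1\cdots\wt h_n)=\varphi(1)\,(a_n,d)\prod_{i=1}^n\gamma_1(\wt h_i)\,\chi(a_i)^{i-1}|a_i|^{i-1/2}.
\end{equation}
The section $\varphi$ vanishes outside the double cosets $\wt H_{T_d}\wt h_1\cdots\wt h_nM(\cO_v)$.
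In particular, it is determined by $\varphi(1)$.
\item Let $d$ be a unit and $\epsilon=1$.
If the residue field is sufficiently large in terms of $n$, there is a $K$-fixed vector $\varphi_v^\circ$ with $\varphi_v^\circ(1)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Invariance under $N(\cO_v)$ excludes negative orders.
So let $\lambda$ have index $S\oplus t_n=\diag(t_1,\ldots,t_n)$, with nonnegative and nondecreasing orders, and put $t_0=1$.
Let $\Phi$ be the image of $\varphi$ in $\omega_{S,t_n}$.
It is fixed by $w_n$, and is supported where the matrix \eqref{eq:orbit} is integral.
There $Sy$ is integral, so $S[y]$ and $t_nx^2$ lie in $t_{n-1}^{-1}\cO_v$.
By \eqref{eq:constant},
\begin{equation}\label{eq:step}
\Phi(0,x)=\Phi(0,0)\qquad\text{whenever }t_nx^2\in t_{n-1}\cO_v.
\end{equation}
The proof of \eqref{eq:step} uses no assumption on the order of $t_n$.

In the situation of (1) we get $\lambda(\varphi)=\Phi(0,0)$.
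If $t_n$ has odd order, this value is zero, because $h_n(u)$ multiplies it by $(u,t_n)$ for a unit $u$.
If an earlier $t_i$ has odd order, it is zero by Proposition~\ref{prop:boundary} and induction on $n$.

For (2), put $l=\wt h_1\cdots\wt h_{n-1}$ and $\lambda^0(\varphi)=\varphi_1(0,0)$.
Since $l$ commutes with $\Mp_2$, we have $\varphi_l(0,x)=(l\varphi)_1(0,x)$.
Equations \eqref{eq:Baction} and \eqref{eq:step} give
\[
\varphi(l\wt h_n)=\chi(a_n)^{n-1}\gamma_d(\wt h_n)|a_n|^{n-1/2}\lambda^0(l\varphi),\qquad\lambda^0(\varphi)=\varphi(1).
\]
The functional $\lambda^0$ has index $1_{n-1}\oplus0$.
Formula \eqref{eq:explicit} now follows from Proposition~\ref{prop:boundary} by induction.
An integral matrix in $\Omega$ can be diagonalized by $M(\cO_v)$.
If its elementary divisors have even order, it is $M(\cO_v)$-equivalent to some $T_d[\diag(a_1,\ldots,a_n)]$, because units are norms.
This gives the assertion on the support.

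For (3), let $q_v$ be the order of the residue field.
The character $\xi^+$ is trivial on $H_{T_d}\cap K$.
So there is a section $\phi$ that equals $1$ on $M(\cO_v)$ and is supported on $\wt H_{T_d}M(\cO_v)$.
It is fixed by $P(\cO_v)$.
Its slices over unimodular $S$ are the characteristic function of $\cO_{E_v}^{n-1}\times\cO_v^\times$, whereas the characteristic function of $\cO_{E_v}^{n-1}\times\cO_v$ is fixed by $w_n$.
The part of the support where $S$ is not unimodular has relative measure $O_n(q_v^{-1})$.
Hence
\[
\|w_n\phi-\phi\|\ll_nq_v^{-1/2}\|\phi\|.
\]
By the Bruhat decomposition over the residue field, every element of $K$ is a product of $O_n(1)$ elements of $P(\cO_v)\cup\{w_n\}$.
So the same estimate holds for all elements of $K$.
For large $q_v$ the average of $\phi$ over $K$ is therefore nonzero, and by (2) its value at $1$ is nonzero.
\end{proof}

\section{Construction of the half-integral weight lift}\label{sec:lift}

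Let $n\geq2$.
Fix a theta datum $(d,\epsilon)$, represent $d$ by an algebraic integer, and put $\ell_v=n-\epsilon_v/2$.
Using the vectors $\varphi_v^\circ$, define
\[
\Theta=\Theta_n(d,\epsilon)={\bigotimes_{v\in\bfh}}'\,\Theta_{n,v}(d,\epsilon_v),\qquad\lambda(\varphi)=\varphi(1).
\]
This representation is irreducible.
By Proposition~\ref{prop:unique}(1), it determines the class of $d$ and the signs at the finite places.

\subsection{Fourier coefficients}

We begin at the real places.
For $S\oplus t>0$ and $g\in\wt G_\infty$, there is a Schwartz function $\Phi_g$, of parity $\epsilon_v$ in $x_v$, such that
\begin{equation}\label{eq:arch}
W^\ell_{S\oplus t}(jg)=(\omega_{S,t}(j)\Phi_g)(0,1)\qquad(j\in\wt\cJ_\infty).
\end{equation}
Indeed, after translation by $\wt\cJ_\infty$ we may assume that $g\langle\bfi\rangle=Z_1\oplus\sqrt{-1}$.
Then we take for $\Phi_g$ a multiple of
\[
\prod_{v\in\bfa}x_v^{(1-\epsilon_v)/2}\exp\bigl(-2\pi(S_v[y_v]+t_vx_v^2)\bigr).
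\]
The two sides of \eqref{eq:arch} agree on the identity component of $\wt B_\infty$.
They transform in the same way under $N$ on the left, and both have weight $\ell$ under the maximal compact subgroup of $\Mp_2$ on the right.
This proves \eqref{eq:arch}.
If all the real signs are $1$, then $\Phi_g(y,x)=W^\ell_{(S\oplus t)[b(y,x)]}(g)$, including at $x=0$.

We now define functionals $a_T$ on $\Theta$.
Put $a_{T_d}=\lambda$, and use \eqref{eq:rule} to define $a_T$ for all $T>0$ with $\det T\in dF^{\times2}$.
We must check consistency on $H_{T_d}(F)$.
For $\SU(T_d)(F)$ it follows from the compatibility of splittings.
For $h_n(-1)$, equations \eqref{eq:xi} and \eqref{eq:arch} and the product formulas for $\chi$ and $\gamma_d$ show that it is equivalent to $\prod_v\epsilon_v=1$.

By Proposition~\ref{prop:unique}(1), each $a_{S\oplus t}$ is a product of local functionals that factor through $\omega_{S,t}$.
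At almost all places the image of $\varphi_v^\circ$ is fixed by $\cJ(\cO_v)$, so it is the characteristic function of the integral points.
Hence $a_{S\oplus t}(\varphi)=(\beta_{S,t}\varphi)(0,1)$ for an equivariant map $\beta_{S,t}:\Theta\to\omega_{S,t,\bfh}$.

Suppose that $\epsilon_v=1$ for all $v\in\bfa$.
Then \eqref{eq:rule} gives $a_{(S\oplus t)[b(y,x)]}(\varphi)=(\beta_{S,t}\varphi)(y,x)$ for rational $y$ and $x\neq0$.
For $S>0$ put
\begin{equation}\label{eq:singular}
a_{S\oplus0}(\varphi)=\tfrac12(\beta_{S,t}\varphi)(0,0)=\tfrac12\lim_{t'\to0}a_{S\oplus t'}(\varphi),
\end{equation}
where $t$ and $t'$ lie in $(d\det S)F^{\times2}$, and $t'$ tends to $0$ in $\A_\bfh$.
An element of $M(F)$ that carries $S\oplus0$ to some $S_1\oplus0$ is lower block triangular.
Rule \eqref{eq:rule} holds for its diagonal part by passage to the limit, and for its unipotent part by Proposition~\ref{prop:boundary}.
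So \eqref{eq:rule} defines $a_T$ for all $T\geq0$ of rank $n-1$.

In all remaining cases put $a_T=0$.
Define
\begin{equation}\label{eq:lift}
I_n(\varphi)(g_\infty g_\bfh)=\sum_{T\geq0}a_T(g_\bfh\varphi)\,W_T^\ell(g_\infty).
\end{equation}

\begin{lem}
The series \eqref{eq:lift} converges absolutely and locally uniformly.
\end{lem}

\begin{proof}
For a fixed pure tensor $\varphi$, the coefficients are supported in a lattice.
We show that they grow polynomially.
At almost all places, $|\varphi_v^\circ|\leq1$ by Proposition~\ref{prop:unram}.
At any finite place, $|\varphi_v|$ is square integrable and invariant under an open subgroup of $M(F_v)$.
For Hermitian $Z$ we have $T[1+T^{-1}Z]=T+2Z+ZT^{-1}Z$.
By Hensel's lemma, the orbit of a bounded $T$ under this subgroup contains a ball of radius $\gg|\det T|_v$.
Hence $|\varphi_v|\ll|\det T|_v^{-n^2}$.
The product formula now gives a polynomial bound for $T>0$.

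If $T$ has rank $n-1$, then after a permutation its upper left block $S$ is positive definite.
The function $\beta_{S,t}(w_n\varphi)$ is supported where \eqref{eq:orbit} lies in a fixed compact set, and the determinant of that matrix is $tx^2\det S$.
By \eqref{eq:constant}, there is a positive integer $c$, depending only on $\varphi$, such that
\[
a_T(\varphi)=\tfrac12\,a_{T+(0\oplus c^2d\det S)}(\varphi).
\]
This reduces the bound to the first case.
\end{proof}

\subsection{Automorphy and cuspidality}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By construction, $I_n(\varphi)$ is left invariant under $P(F)$.
We show that the subseries with a fixed upper left block $S$ of size $n-1$ is left invariant under $\SL_2(F)$.
Write $W_T(g)$ for the term of index $T$, so that $W_{T[\gamma]}(g)=W_T(\gamma g)$ for $\gamma\in M(F)$.

Let $S>0$ and $t=d\det S$.
Combining \eqref{eq:arch} with $\beta_{S,t}$, we obtain adelic Schwartz functions $\Phi_g$ such that
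\[
W_{S\oplus t}(g)=\Phi_g(0,1),\qquad\Phi_{jg}=\omega_{S,t}(j)\Phi_g\quad(j\in\wt\cJ(\A)).
\]
For rational $y$ and $x\neq0$, the term of index $(S\oplus t)[b(y,x)]$ is $\Phi_g(y,x)$, and $\pm x$ give the same index.
For $x=0$ the term is $\frac12\Phi_g(y,0)$.
This follows from \eqref{eq:singular} if all real signs are $1$; otherwise both quantities vanish.
Thus the subseries is the theta function
\[
\frac12\sum_{(y,x)\in E^{n-1}\oplus F}\Phi_g(y,x),
\]
which is invariant under $\SL_2(F)$ by Poisson summation.

A singular $S$ contributes only if it has rank $n-2$ and $\ell_v=n-\frac12$ for all $v$.
Conjugating by $L(F)$, we may assume that $S=0\oplus S'$.
The indices that occur are $0\oplus T'$, where $T'>0$ has upper left block $S'$.
By Propositions~\ref{prop:boundary} and~\ref{prop:unique}(1), the functional $a_{0\oplus S'\oplus t}$ factors through the representation $\omega_{S',t,\bfh}$ in degree $n-1$.
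The function $W^\ell_{0\oplus T'}$ depends, apart from the automorphy factor, only on the lower right block of $g\langle\bfi\rangle$.
So \eqref{eq:arch} applies in degree $n-1$.
As $\ell_v=(n-1)+\frac12$, the resulting function $\Phi_g$ is odd in each real variable $x_v$, and vanishes at $x=0$.
The subseries is therefore a sum, over $t\in F_{>0}/F^{\times2}$, of theta functions as above, and is again invariant.

Hence $I_n$ maps $\Theta$ equivariantly to $\cM_n^\ell$.
It is injective because $\Theta$ is irreducible and $\lambda\neq0$.
For any equivariant map $\Theta\to\cM_n^\ell$, Proposition~\ref{prop:unique}(1) shows that the coefficient of index $T_d$ is a multiple of $\lambda$, and that the coefficients in the other nondegenerate orbits vanish.
By Lemma~\ref{lem:spectrum}, such a map is a multiple of $I_n$.
This argument also applies in degree one.
We have proved (1), and (2) holds by construction.

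By \eqref{eq:thetadec}, the theta components of index $S$ span a nonzero quotient of the restricted tensor product of the modules $\FJ_S(\Theta_{n,v}(d,\epsilon_v))$.
Assertion (3) follows from Proposition~\ref{prop:FJ} and the uniqueness just proved.

Finally, $a_{S\oplus0}\neq0$ if and only if $\epsilon_v=\chi_v(\det S)$ at every place.
Since $\prod_v\epsilon_v=1$, class field theory provides such an $S>0$ exactly when $\epsilon_v=1$ at all real and all split places.
This proves (4).
\end{proof}

\section{Global decomposition}\label{sec:global}

Throughout this section $n\geq2$.
We first show that a missing square class of determinants forces invariance under $\SU(T)$.

\begin{lem}\label{lem:split}
Let $v$ be a split finite place, and let $\Pi$ be a smooth genuine representation of $\wt G(F_v)$.
Suppose that $\Pi_{T'}=0$ for some nondegenerate $T'$.
Then $\SU(T)(F_v)$ acts trivially on $\Pi_T$ for every nondegenerate $T$.
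\end{lem}

\begin{proof}
We may take $T=T_t$ and $T'=T_{t'}$.
Since $\SU(T)\simeq\SL_n$, it suffices to show that one root subgroup acts trivially.
By \eqref{eq:FJ}, we may assume that $n=2$, so that $G=\SL_4$.
Let $x_{ij}$ denote the root subgroups.
Let $Q$ be generated by $x_{12},x_{13},x_{14},x_{24},x_{34}$, and put $N'=N\cap Q$.
The characters of $Q$ are
\[
u\longmapsto\psi_v(\alpha_2u_{12}+\alpha_3u_{13}+\beta_2u_{24}+\beta_3u_{34}).
\]
Call such a character generic if $\alpha_2\beta_2+\alpha_3\beta_3\neq0$.
The Levi subgroup of type $(1,2,1)$ is transitive on the generic characters.
Indeed, $\GL_2$ is transitive on the pairs of a vector and a covector with a given nonzero pairing, and the determinant is surjective on the stabilizer.

Every extension of $\psi_{T'}|_{N'}$ to $N$ is attached to a triangular matrix of determinant $t'$.
So the $(N',\psi_{T'})$-coinvariants of $\Pi$ vanish.
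Since $\psi_{T'}|_{N'}$ extends to a generic character of $Q$, the coinvariants of $\Pi$ vanish for all generic characters.

The characters of $Q$ that extend $\psi_T|_{N'}$ have $\alpha_3=1$ and $\beta_2=t$.
Those that occur in $\Pi$ therefore satisfy $t\alpha_2+\beta_3=0$, so they are trivial on all elements $x_{12}(tz)x_{34}(z)$.
Hence these elements act trivially on the $(N',\psi_T)$-coinvariants, and on their quotient $\Pi_T$.
They form a root subgroup of $\SU(T)$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\Pi\subset\cM_n^\ell$ be stable under $\wt G(\A_\bfh)$.
Suppose that all theta components of degree one of the forms in $\Pi$ lie in $\cL_1^{\ell-n+1}$.
Then $\Pi\subset\cL_n^\ell$.
\end{prop}

\begin{proof}
If $\cL_1^{\ell-n+1}=0$, then $a_T$ vanishes on $\Pi$ for all $T>0$, and $\Pi=0$ by Lemma~\ref{lem:spectrum}.
We may therefore write $\ell_v=n-\epsilon_v/2$ for $v\in\bfa$.
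On $\cL_1^{\ell-n+1}$, the coefficient $a_t$ factors through $\omega_{t,\bfh}$.
By \eqref{eq:thetadec}, every $a_{S\oplus t}$ with $S\oplus t>0$ then factors on $\Pi$ through $\omega_{S,t,\bfh}$.

Fix $d\in F_{>0}$ and $T=T_d$.
For each finite $v$, the group $M(F)$ is dense in $M(F_v)$, and every matrix in $T[M(F)]$ has the form \eqref{eq:orbit}.
By \eqref{eq:rule}, the functional $a_T$ on $\Pi$ is thus elementary at $v$.

Take $v$ split.
As in the proof of Proposition~\ref{prop:unique}(2), the map
\[
f\longmapsto\bigl(m\mapsto a_T(mf)\bigr),\qquad m\in\wt M(F_v),
\]
has a $\wt G(F_v)$-stable kernel; this step did not use equivariance under $\wt H_T$.
Its image has no coinvariants for nondegenerate matrices outside $T[M(F_v)]$.
By Lemma~\ref{lem:split}, $a_T$ is invariant under $\SU(T)(F_v)$.
It is also invariant under $\SU(T)(F)$, by \eqref{eq:rule}.
Strong approximation shows that it is invariant under $\SU(T)(\A_\bfh)$.

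The compact abelian group $\wt H_T(\A_\bfh)/\SU(T)(\A_\bfh)$ now decomposes $a_T$ as $\sum_\epsilon a_T^\epsilon$.
Here $a_T^\epsilon$ transforms by $\prod_{v\in\bfh}\xi^{\epsilon_v}$, and the sum is finite on each vector.
By \eqref{eq:rule} for $h_n(-1)$, only theta data $(d,\epsilon)$ contribute.
If $T[\gamma]=S\oplus t$, the corresponding decomposition of $a_{S\oplus t}$ comes from the decomposition of $\omega_{t,\bfh}$ by parities.
So $a_T^\epsilon$ is still elementary at every finite place.

For $f\in\Pi$, define a function on $\wt M(\A_\bfh)$ by $(p_{d,\epsilon}f)(m)=a_T^\epsilon(mf)$.
By Proposition~\ref{prop:unique}, as a function of each variable $m_v$ it lies in a fixed finite-dimensional subspace of $\Theta_{n,v}(d,\epsilon_v)$.
For almost all $v$, this subspace is spanned by $\varphi_v^\circ$.
Hence $p_{d,\epsilon}$ is an equivariant map $\Pi\to\Theta_n(d,\epsilon)$.

Only finitely many $\Theta_n(d,\epsilon)$ of weight $\ell$ have vectors of a given level, because their direct sum embeds in $\cM_n^\ell$.
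We can thus form the equivariant map
\[
f\longmapsto f-\sum_{(d,\epsilon)}I_n(p_{d,\epsilon}f).
\]
All coefficients $a_T$ with $T>0$ vanish on its image, so it is zero by Lemma~\ref{lem:spectrum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $\ell_v\leq n-\frac12$ for some $v$, then $\cM_1^{\ell-n+1}=\cL_1^{\ell-n+1}$ by Proposition~\ref{prop:Wglobal} and the vanishing in negative weight.
Assertions (1) and (2) follow from Proposition~\ref{prop:criterion}.

For (3), let $\Pi$ be the space of genus-invariant cusp forms, and let $f\in\Pi$.
We must show that the theta components of degree one of $f$ are sums of unary theta series.
Translating by $U_{n-1}(\A_\bfh)$ and by $\SL_{n-1}(E)$, we need only consider the cusp form $\phi=(\cT_Sf)(0)$, with $S$ diagonal.
Choose a good split place $v$ at which $S$ is unimodular and $f$ is fixed by $K=G(\cO_v)$.
Then $\phi$ is fixed by $\SL_2(\cO_v)$.
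For $g\in\Mp_2(F_v)$, the component $(\cT_S(gf))(0)$ is a nonzero multiple of $g\phi$.

Let $u\in\cO_v^\times$ be a nonsquare, and put
\[
z=\diag(u,u^{-1},u,u^{-1})\in\SL_4(F_v)=G_2(F_v).
\]
This element lies in $K$ and in $\SU(S\oplus t)(F_v)$ for every $t$, and it commutes with $\Mp_2$.
Let $z_t$ be its canonical lift as an element of $\SU(S\oplus t)$.
The lift $z_1$ lies in $K$.
The groups $\SU(S\oplus1)$ and $\SU(S\oplus t)$ are conjugate under $\diag(1,\ldots,1,t)\in\GL_{2n}(F_v)$.
This element centralizes the first block $\diag(u,u^{-1})$ of $z$, and multiplies a lift of the second by $(u,t)_v$.
Hence $z_t=(u,t)_v\,z_1$.
Genus invariance now gives
\[
a_{S\oplus t}(gf)=a_{S\oplus t}(z_t\,gf)=(u,t)_v\,a_{S\oplus t}(gf).
\]
So $a_t(g\phi)=0$ whenever $t$ has odd order at $v$.

Let $\pi$ be an irreducible cuspidal representation onto which $\phi$ projects nontrivially.
Then $\pi_v$ is spherical, and by Lemma~\ref{lem:spectrum} it has no functional of index $t$ for $t$ of odd order.
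An irreducible principal series has functionals of every index.
So $\pi_v$ is the spherical constituent of a reducible principal series, which is an even Weil representation.
By Proposition~\ref{prop:Wglobal}, $\phi$ is a sum of unary theta series.
Proposition~\ref{prop:criterion} gives $\Pi\subset\cL_n^\ell$, and the converse is part of Theorem~\ref{thm:A}(2).
\end{proof}

\section{Explicit Fourier expansions over \texorpdfstring{$\Q$}{Q}}\label{sec:Q}

Let $F=\Q$.

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
Take $d=1$.
For the weight $n-\frac12$, take all signs equal to $1$.
For the weight $n+\frac12$, take $\epsilon_\infty=\epsilon_2=-1$ and the other signs equal to $1$.
Let $c$ be divisible by $8$ and by every prime to which Proposition~\ref{prop:unram}(3) does not apply.

For $p\mid c$, the matrices $T\equiv1_n\pmod c$ form a compact open subset of $\Omega$.
Choose a locally constant section $\varphi_p$ with exactly this support, such that $\varphi_p(m)^2=(\det a,-1)_p$ whenever $m$ lies over $\bfm(a)$ and in the support.
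This is possible by \eqref{eq:gamma} and \eqref{eq:xi}, and $\varphi_p$ belongs to the theta representation because it has compact support.
For $p\nmid c$, take $\varphi_p^\circ$.
Let $\varphi$ be the tensor product.

Only integral matrices $T\equiv1_n\pmod c$ occur in the classical component of $I_n(\varphi)$, and these are nonsingular.
By Proposition~\ref{prop:unram}, $a_T(\varphi)\neq0$ exactly when the elementary divisors of $T$ are squares $\delta_1^2\mid\cdots\mid\delta_n^2$.
Then $D_j(T)=(\delta_1\cdots\delta_j)^2$, and \eqref{eq:rule} and \eqref{eq:explicit} give
\[
|a_T(\varphi)|=\prod_{i=1}^n\delta_i^{\,\ell-i+1/2}.
\]
This equals $\sqrt{D_1\cdots D_{n-1}}$ for $\ell=n-\frac12$, and $\sqrt{D_1\cdots D_n}$ for $\ell=n+\frac12$.
Finally, write $T=a^*a$ with $\bfm(a)\in M(\Q)$.
The same formulas and \eqref{eq:gamma} give
\[
a_T(\varphi)^2/|a_T(\varphi)|^2=\prod_v(\det a,-1)_v=1.
\]
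So the coefficients are real, and their signs are determined by \eqref{eq:rule} and \eqref{eq:explicit}.
\end{proof}

\begin{rem}
The theta datum of $\eta(24z)$ has $\epsilon_v=-1$ exactly at $2$ and $3$.
By Theorem~\ref{thm:A}(4), its lift of degree $n\geq2$ is cuspidal if and only if $2$ or $3$ splits in $E$.
For any $E$, a datum that is odd at two split primes gives cusp forms of weight $n-\frac12$.
Multiplying them by Hermitian theta series of weight one, and using Theorem~\ref{thm:B}(1), we see that nonzero cusp forms of degree $n$ and half-integral weight $\ell$ exist if and only if $\ell\geq n-\frac12$.
\end{rem}

\end{document}
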